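\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\REnd}{\mathbf{R}End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
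\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\CM}{\mathsf{CM}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\ind}{\mathsf{ind}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\numberwithin{equation}{section}

\title[Symmetries of negative CY configurations]{Symmetries of negative Calabi-Yau configurations and representation-finite self-injective dg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jin realized the $(-d)$-Calabi-Yau (=CY) configurations of $\Z\Delta/\SSS[d]$ by Auslander-Reiten (=AR) quivers of $d$-symmetric dg algebras. For $d\ge2$ and any perfect field, we determine all AR quivers of representation-finite $d$-symmetric dg algebras, and list all stable AR quivers of representation-finite $d$-self-injective dg algebras. The answer is governed by certain roots of $\SSS[d]$ in types $A_n$, $D_n$, $E_7$, $E_8$, and by a Koszul sign. We prove that every CY configuration over such an algebra lifts to a simple-minded collection, and deduce that stable equivalence implies derived equivalence. Over an algebraically closed field this gives the complete list of derived equivalence classes, including one non-standard family in characteristic $2$ for each $d$.
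\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Representation-finite self-injective algebras over an algebraically closed field are understood on two levels. Their AR quivers are described by Riedtmann's configurations \cite{R1,R2,BLR}, and their derived equivalence classes were listed by Asashiba \cite{As}. The two levels are connected by the fact that configurations lift to the derived category \cite{CKL}.

Jin \cite{J1} started the corresponding theory for dg algebras. A non-positive proper dg algebra $A$ is \emph{$d$-self-injective} if $\add A=\add DA[d-1]$ in $\D(A)$, and \emph{$d$-symmetric} if $A\cong DA[d-1]$ in $\D(A^{\rm e})$. Its Cohen-Macaulay dg modules form a Frobenius extriangulated category $\CM A$, whose stable category is the singularity category $\Dsg(A)$. We call $A$ \emph{representation-finite} if $\CM A$ has finitely many indecomposables up to isomorphism.

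\begin{Def}[\cite{CS,J1}]\label{Def:conf}
A set $C$ of indecomposable objects in a Hom-finite Krull-Schmidt triangulated category is a \emph{$(-d)$-CY configuration}, or just a \emph{configuration}, if
\begin{enumerate}[\rm(1)]
\item $\End(X)$ is a division ring for $X\in C$, and $\Hom(X,Y)=0$ for $X\ne Y$ in $C$;
\item $\Hom(X[j],Y)=0$ for $X,Y\in C$ and $0<j<d$;
\item for each $Z\neq0$ there are $X\in C$ and $0\le j<d$ with $\Hom(X[j],Z)\ne0$.
\end{enumerate}
\end{Def}

Let $\Delta$ be a Dynkin diagram with $n$ vertices and Coxeter number $h$. For an automorphism $g$ of $\Z\Delta$, let $\ell(g)$ be the number of arrows by which it moves the vertices forward, so that $\ell(\tau)=-2$ and $\ell([1])=h$. Put
\[\Phi:=\SSS[d]=\tau[d+1],\qquad N:=\ell(\Phi)=(d+1)h-2.\]
The main theorem of \cite{J1} reads as follows. Here $(\Z\Delta)_C$ is $\Z\Delta$ with a projective vertex inserted in the mesh starting at each $c\in C$.

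\begin{Thm}[{\cite[Theorem 7.1]{J1}}]\label{Thm:Jin}
Let $k$ be algebraically closed and $\Delta$ simply-laced. A set $C$ of vertices of $\Z\Delta/\Phi$ is a configuration exactly when $(\Z\Delta)_C/\Phi$ is the AR quiver of $\CM A$ for some $d$-symmetric dg $k$-algebra $A$.
\end{Thm}

The configurations of $\Z\Delta/\Phi$ were later counted by Iyama and Jin \cite{IJ}, and their relation to simple-minded collections was extended to simple-minded systems for acyclic quivers in \cite{CSPP}. Recently Fushimi \cite{F2} showed, for $d\ge2$ and $k$ algebraically closed of characteristic zero, that every Hom-finite algebraic triangulated category with a $d$-simple-minded system is the singularity category of a $d$-self-injective dg algebra. These results do not say which quotients $\Z\Delta/G$ contain a configuration, which of them come from $d$-symmetric algebras, or when two such algebras are derived equivalent. We answer these three questions. From now on, \emph{$k$ is a perfect field and $d\ge2$}.

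The answers involve the automorphisms $\gamma$ in the following table. In each row $m\ge2$ and $v\ge1$ are integers, and $\gamma^m=\Phi$. In type $D_n$, the involution $\phi$ exchanges two short arms.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
$\Delta$ & condition on $m$ & $mv$ & $\gamma$\\ \hline
$A_n$ & $m\mid n$ & $d-1$ & $\tau^{-n/m}[v]$\\ \hline
$D_n$ & $m\mid n$ & $d+2$ & $(\tau\phi)^{n/m}[v]$\\ \hline
$E_7$ & $m=7$ & $d+4$ & $\tau^{4}[v]$\\ \hline
$E_8$ & $m=2,4$ & $d+2$ & $\tau^{16/m}[v]$\\ \hline
\end{tabular}
\medskip
\caption{Roots of $\Phi$}\label{Table}
\end{table}

We say that $\Delta$ \emph{occurs over $k$} if it is the type of a hereditary $k$-algebra. Simply-laced diagrams always occur, and all Dynkin diagrams occur over $\mathbb Q$ and over finite fields.

\begin{Thm}[Section \ref{Section:classif}]\label{Thm:A}
\begin{enumerate}[\rm(1)]
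\item The AR quivers of $\CM A$, for connected representation-finite $d$-self-injective dg $k$-algebras $A$, are precisely the quivers $(\Z\Delta)_C/\langle g\rangle$, where $\Delta$ occurs over $k$, $\ell(g)>0$, and $C$ is a $g$-stable configuration of $\Z\Delta$.
\item A $g$-stable configuration exists if and only if $N$ divides $\ell(g)$, or $g$ is a power of some $\gamma$ in Table \ref{Table}.
\end{enumerate}
\end{Thm}

Over the fields considered by Fushimi, (1) follows readily from \cite{F2}; the point is the list (2). Our main result gives Theorem \ref{Thm:Jin} its complete form, with no assumption on the group or on the diagram.

\begin{Thm}[Section \ref{Section:sym}]\label{Thm:B}
A quiver $(\Z\Delta)_C/G$ as in Theorem \ref{Thm:A} is the AR quiver of $\CM A$ for a $d$-symmetric dg $k$-algebra $A$ if and only if one of the following holds.
\begin{enumerate}[\rm(a)]
\item $G=\langle\Phi\rangle$.
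\item $G=\langle\gamma\rangle$ with $\gamma$ in Table \ref{Table}, and moreover $(m-1)v$ is even, or $\ch k=2$, or $k$ has a finite extension of even degree.
\end{enumerate}
\end{Thm}

The last theorem is the dg counterpart of \cite{As,CKL}.

\begin{Thm}[Theorems \ref{Thm:lift}, \ref{Thm:stable} and \ref{Thm:classes}]\label{Thm:C}
Let $A$ and $B$ be connected representation-finite $d$-self-injective dg $k$-algebras.
\begin{enumerate}[\rm(1)]
\item Every configuration in $\Dsg(A)$ lifts to a simple-minded collection in $\Db(A)$.
\item $A$ and $B$ are derived equivalent if and only if $\Dsg(A)$ and $\Dsg(B)$ are triangle equivalent.
\item Let $k$ be algebraically closed. Each stable AR quiver $\Z\Delta/\langle g\rangle$ allowed by Theorem \ref{Thm:A} belongs to exactly one derived equivalence class, unless
\begin{equation}\label{eq:exc}
\ch k=2,\qquad \Delta=D_{(d+2)u}\ \text{ with } u\ge2,\qquad g=(\tau\phi)^u[1].
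\end{equation}
In this case it belongs to exactly two.
\end{enumerate}
\end{Thm}

Putting $d=1$ and allowing $v=0$ in Table \ref{Table} and \eqref{eq:exc} returns the lists of Riedtmann and Asashiba. The rows $E_7$, $E_8$ and the parity condition appear only for $d\ge2$. For instance, there is a $3$-symmetric dg algebra with a single simple module and stable AR quiver $\Z E_7/\tau^5$. The quiver $\Z E_8/\tau^{11}$ is the stable AR quiver of a $2$-symmetric dg algebra over $\mathbb R$. Over $\mathbb C$ it comes from $2$-self-injective dg algebras, but from no $2$-symmetric one.

The combinatorial core of the paper is Theorem \ref{Thm:comb}, which determines the symmetry groups of configurations and links all configurations with a given symmetry. Its existence part is close to work of Krattenthaler and Stump \cite{KS}, who count positive non-crossing partitions fixed by powers of the positive Kreweras maps; we do not use their results. The lifting theorem is proved by induction on the number of simples. This strategy is due to Hu and Xi \cite{HX} for $d=1$ and to Jin \cite{J1,J2} for $G=\langle\Phi\rangle$. Uniqueness of dg enhancements is supplied by Muro \cite{Mu}.

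Section \ref{Section:pre} collects the known results that we need. Section \ref{Section:real} constructs a dg algebra from a configuration. Section \ref{Section:comb} contains the combinatorics, and Section \ref{Section:lift} the lifting theorem and its consequences. Derived equivalence classes are listed in Section \ref{Section:std}, and symmetric algebras are treated in Section \ref{Section:sym}.

\section{Preliminaries}\label{Section:pre}

\subsection{Notations}
Categories and functors are $k$-linear, modules are right modules, and $D=\Hom_k(-,k)$. We write $\Filt\mathcal S$ for the extension closure of $\mathcal S$. A complex \emph{lies in degrees $\le a$} if its cohomology does, and likewise for $\ge a$. A triangulated category is \emph{finite} if it is Hom-finite and Krull-Schmidt with finitely many indecomposables. It is \emph{connected} if it is non-zero and not a product of two non-zero triangulated categories. A dg algebra $A$ is \emph{connected} if the category $\Db(A)$ of dg modules with finite-dimensional total cohomology is connected, and \emph{basic} if $\h^0(A)$ is basic.

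A \emph{simple-minded collection} (SMC) is a finite set of objects which satisfies Definition \ref{Def:conf}(1), has no negative extensions, and generates the category as a thick subcategory. It is the set of simple objects in the heart of a bounded $t$-structure \cite{KY}.

\subsection{Self-injective dg algebras}
Let $A$ be $d$-self-injective. Put $\nu=-\Lot_ADA$ and $\nu'=\nu[d-1]$. The autoequivalence $\nu'$ of $\Db(A)$ preserves $\add A$, so it permutes the simple modules. The next results are stated in \cite{J1} for algebraically closed fields, but their proofs do not use this; see also \cite{MP}.

\begin{Prop}[{\cite[1.4, 2.3, 2.4, 2.6, 3.1, 5.6]{J1}}]\label{Prop:Jin}
\begin{enumerate}[\rm(1)]
\item $\CM A$ consists of the objects of $\Db(A)$ lying in degrees $[1-d,0]$. It is Frobenius with projectives $\add A$ and stable category $\Dsg(A)=\Db(A)/\per A$.
\item $\Hom_{\Db(A)}(X,Y[i])=\Hom_{\Dsg(A)}(X,Y[i])$ for $X,Y\in\CM A$ and $i>0$. If $X$ and $Y$ are simple, this also holds for $i=0$.
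\item $\CM A$ has almost split extensions, and $\nu[-1]$ induces the Serre functor $\SSS$ of $\Dsg(A)$. The simple modules form a configuration in $\Dsg(A)$.
\item Let $Q\in\add A$. A map $X\to Q$ which is surjective on $\h^0$ is a retraction, and a map $Q\to X$ which is injective on $\h^{1-d}$ is a section.
\end{enumerate}
\end{Prop}

\begin{Prop}[\cite{SY}, and \cite{F1} for arbitrary fields]\label{Prop:SY}
Every SMC of $\Db(A)$ is the image of the simple $A'$-modules under the derived equivalence given by a silting object of $\per A$ with dg endomorphism algebra $A'$.
\end{Prop}

This equivalence commutes with $\nu$. Hence $A'$ is $d$-self-injective if the SMC is $\nu'$-stable. If $A$ is $d$-symmetric, then so is $A'$ \cite[Section 7.2]{J1}.

\subsection{Translation quivers}
Dynkin diagrams are connected and may be valued. We write the vertices of $\Z\Delta$ as $x=(p,i)$, with \emph{row} $i\in\Delta$ and \emph{position} $p=p(x)\in\Z$, where the parity of $p$ is prescribed by a bipartition of $\Delta$. The arrows are $(p,i)\to(p+1,j)$ for neighbours $i,j$, and $\tau(p,i)=(p-2,i)$. Thus $\ell(g)=p(gx)-p(x)$. The quiver $(\Z\Delta)_C$ has additional vertices $P_c$ and trivially valued arrows $c\to P_c\to\tau^{-1}c$ for $c\in C$.

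We identify $\Z\Delta$ with the AR quiver of $\Db(\Lambda)$, for $\Lambda$ hereditary of type $\Delta$ over some field. The length $h_x(y)$ of $\Hom(x,y)$ over $\End(y)$ is computed by knitting, so it depends only on $\Delta$. It vanishes unless $0\le p(y)-p(x)\le h-2$, and at distance $h-2$ it is non-zero only for $y=\SSS x$. In particular, it makes sense to speak of configurations of $\Z\Delta$. They are $\Phi$-stable by \cite[Theorem 5.3]{J1}, so that
\begin{equation}\label{eq:tau}
\tau C=C[-d-1]\quad\text{for every configuration }C.
\end{equation}
The automorphisms $\tau$ and $[1]$ are central and satisfy $\tau^h[2]=1$. Together with the automorphisms of an alternating orientation $Q$ of $\Delta$, they generate $\Aut(\Z\Delta)$.

\subsection{Finite triangulated categories}

\begin{Prop}\label{Prop:finite}
\begin{enumerate}[\rm(1)]
\item \cite{XZ,Kr} The AR quiver of a connected finite triangulated category $\T$ is $\Z\Delta/G$, with $\Delta$ Dynkin, $G=\langle g\rangle$ and $\ell(g)>0$.
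\item \cite[Theorems 4.1 and 7.1]{I} If $x\in\Z\Delta$ lies over $X\in\ind\T$, then the length of $(\rad^j/\rad^{j+1})(X,Y)$ over $\End(Y)$ is the sum of the $h_x(y)$, for $y$ over $Y$ with $p(y)-p(x)=j$.
\item \cite{Ke} Let $\Delta$ occur over $k$ and $\ell(g)>0$. If $F$ is a standard autoequivalence of $\Db(\Lambda)$ inducing $g$, then $\Db(\Lambda)/F$ is a finite algebraic triangulated category with AR quiver $\Z\Delta/\langle g\rangle$.
\end{enumerate}
\end{Prop}

Such an $F$ exists for a suitable $\Lambda$, by the above description of $\Aut(\Z\Delta)$. By (2), the functors $\SSS$ and $[1]$ of $\T$ act on $\Z\Delta/G$ as the automorphisms with the same names, and \emph{the configurations of $\T$ correspond to the $G$-stable configurations of $\Z\Delta$}; compare \cite[Section 5.4]{J1}.

\begin{Prop}[Muro \cite{Mu}]\label{Prop:Muro}
\begin{enumerate}[\rm(1)]
\item Up to quasi-equivalence, a dg enhancement of a finite triangulated category is determined by the underlying $k$-linear category $\proj R$ and the suspension functor. If the algebra $R$ is connected and not semisimple, it is determined by $\proj R$ alone.
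\item Let $R$ be a basic self-injective algebra such that $\Omega^3$ permutes the simple modules. Then $\proj R$ has a triangulated structure with a dg enhancement.
\end{enumerate}
\end{Prop}

In (2), Muro assumes that $\Omega^3_{R^{\rm e}}R$ is stably isomorphic to an invertible bimodule. This follows from our hypothesis by \cite[Section 2]{Han}.

\begin{Lem}\label{Lem:AR}
Let $A$ be a representation-finite $d$-self-injective dg algebra. Then $A$ is connected if and only if $\Dsg(A)$ is. In this case the AR quiver of $\CM A$ is isomorphic to $(\Z\Delta)_C/G$, where $\Z\Delta/G$ is the AR quiver of $\Dsg(A)$ and $C$ is given by the simple modules.
\end{Lem}

\begin{proof}
A decomposition of $\Db(A)$ induces one of $\Dsg(A)$, with non-zero factors since the simples are non-zero in $\Dsg(A)$. Conversely, a decomposition of $\Dsg(A)$ splits the simples into two non-empty sets with no extensions between them, by Proposition \ref{Prop:Jin}(2).

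Let $P$ be an indecomposable projective with top $S$, and let $\rad P$ be the cocone of $P\to S$. By Proposition \ref{Prop:Jin}(4), the map $\rad P\to P$ is right almost split and $\rad P$ has no projective summand. As $\rad P\cong S[-1]$ in $\Dsg(A)$, it is indecomposable, with the same residue division algebra as $P$. Dually, the source map of $P$ has the indecomposable target $P/\soc P$. So the AR quiver is $(\Z\Delta)_{C[-1]}/G$, which is isomorphic to $(\Z\Delta)_C/G$ through $[1]$.
\end{proof}

\section{From CY configurations to self-injective dg algebras}\label{Section:real}

In this section we prove the following result. For algebraically closed fields of characteristic zero, the existence part is a special case of Fushimi's theorem \cite{F2}. We follow his idea of passing through a positive dg algebra, and give a full proof because we need perfect fields and uniqueness.

\begin{Prop}\label{Prop:real}
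Let $\T$ be a finite triangulated category with a dg enhancement, and let $C$ be a configuration in $\T$. There exist a basic $d$-self-injective dg algebra $A$ and an equivalence $\Dsg(A)\simeq\T$, induced by a quasi-equivalence, which sends the simple modules to $C$. The dg algebra $A$ is unique up to quasi-isomorphism.
\end{Prop}

A \emph{positive part} of a dg algebra $L$ is a morphism $E\to L$ in the homotopy category of dg algebras which is bijective on $\h^{\ge0}$ and has $\h^{<0}(E)=0$. We construct one in the manner of Sullivan's minimal models.

\begin{Lem}\label{Lem:positive}
Let $L$ be a dg algebra such that $K=\h^0(L)$ is finite-dimensional and semisimple.
\begin{enumerate}[\rm(1)]
\item $L$ has a positive part $E$ with $E^{<0}=0$ and $E^0=K$.
\item If $\h^{-1}(L)=0$, then all positive parts of $L$ are quasi-isomorphic.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Since $k$ is perfect, $K^{\rm e}$ is semisimple. It is the endomorphism algebra of $K\otimes L$ in $\D(K^{\rm op}\otimes L)$. Let $M$ be a cofibrant model of the summand corresponding to the projective $K^{\rm e}$-module $K$. Then $M\cong L$ in $\D(L)$. Replacing $L$ by the dg endomorphism algebra of $M_L$, we may assume that there is a dg algebra map $K\to L$ inducing the identity on $\h^0$.

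Let $E_0$ be the tensor algebra of $\h^{\ge1}(L)$ over $K$, with zero differential, mapped to $L$ by a $K^{\rm e}$-linear choice of cocycles. Given $E_j\to L$, let $V_j$ be the kernel of $\h^{\ge2}(E_j)\to\h^{\ge2}(L)$. Form $E_{j+1}$ by freely adjoining $V_j[1]$, with differential a $K^{\rm e}$-linear choice of cocycles, and extend the map to $L$ by a $K^{\rm e}$-linear choice of bounding cochains. The new generators have degrees $\ge1$. No non-zero combination of those of degree one has a differential which is exact in $E_j$, so $\h^1(E_{j+1})=\h^1(E_j)$. Hence $E=\bigcup_jE_j$ is as required.

(2) Let $E''$ be the homotopy fibre product of two positive parts $E$ and $E'$ over $L$. By the Mayer-Vietoris sequence, both projections are bijective on $\h^{\ge0}$. So a positive part of $E''$ is quasi-isomorphic to both $E$ and $E'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:real}]
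Let $L$ be the dg endomorphism algebra of $\bigoplus_{X\in C}X$. Let $E$ be a positive part of $L$, and $F\colon\per E\to\per L\subset\T$ the induced functor. The indecomposable summands of $E$ form an SMC of $\per E$. Let $\mathcal C$ consist of the objects in degrees $[1-d,0]$ for its $t$-structure. The cone of $E\to L$ lies in degrees $\le-d$. By d\'evissage, for $X,Y\in\mathcal C$ the cone of $\RHom(X,Y)\to\RHom(FX,FY)$ lies in degrees $\le-1$. Thus
\begin{equation}\label{eq:compare}
\Hom(X,Y[i])\to\Hom(FX,FY[i])\ \text{ is onto for $i=0$ and bijective for $i>0$.}
\end{equation}
It follows that $F\mathcal C$ is closed under extensions and summands. As $\T$ is finite, each object has a minimal right $F\mathcal C$-approximation. Its cone receives no non-zero map from $F\mathcal C$ by Wakamatsu's lemma \cite[Proposition 2.3]{IY}, so it vanishes by Definition \ref{Def:conf}(3). Hence $F\mathcal C=\T$.

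For each simple object $S$ of the heart, choose $R_S\in\mathcal C$ with $FS\cong FR_S[1]$. Lift this isomorphism to the last map of a triangle $R_S\to P_S\to S\to R_S[1]$. Then $P_S\in\mathcal C$ and $FP_S=0$. The map $P_S\to S$ is non-zero, since $S$ is not a summand of $R_S[1]$. Let $P$ be a basic additive generator of $\add\bigoplus_SP_S$. By \eqref{eq:compare},
\[\Hom(P,X[i])=0=\Hom(X,P[i])\qquad(X\in\mathcal C,\ i>0).\]
So $A=\REnd(P)$ is proper and non-positive, and the zeroth cohomology object of $P$ is a projective generator of the heart. Therefore $\RHom(P,-)\colon\per E\to\Db(A)$ is $t$-exact and an equivalence on hearts. It is bijective on morphisms starting in $\thick P$, and each object receives maps from $\thick P$ with cones in arbitrarily negative degrees. Hence it is fully faithful, and so an equivalence.

Under this equivalence $A$ is injective in $\mathcal C$. Take a map $A\to I\in\add DA[d-1]$ which is injective on $\h^{1-d}$. Its cone lies in $\mathcal C$, so it splits. Counting indecomposable summands gives $\add A=\add DA[d-1]$. Since $FP=0$, the dg functor $F$ factors through the dg quotient $\Dsg(A)$. The induced functor is dense, and it is fully faithful by \eqref{eq:compare} and Proposition \ref{Prop:Jin}(1)(2) with $i=1$.

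For uniqueness, let $A$ be any solution and $S$ the sum of its simples. By Proposition \ref{Prop:Jin}(2), $\REnd_A(S)$ is a positive part of $L$. Since $d\ge2$, we have $\h^{-1}(L)=0$. So Lemma \ref{Lem:positive}(2) determines the dg category $\Db(A)=\thick S$ together with $S$. Finally, $\add A$ consists of the objects $X$ with $\Hom(X,S[i])=0$ for all $i\ne0$.
\end{proof}

\section{Symmetries of CY configurations}\label{Section:comb}

Let $H$ be a subgroup of $\Aut(\Z\Delta)$ containing $\Phi$, and define $m\ge1$ by $\ell(H)=\frac Nm\Z$. Two $H$-stable configurations are \emph{linked} if they are joined by a chain of $H$-stable configurations, each of which meets a shift of the next. By \eqref{eq:tau}, two which meet the same row are linked. This section is devoted to the following result.

\begin{Thm}\label{Thm:comb}
\begin{enumerate}[\rm(1)]
\item An $H$-stable configuration exists if and only if $m=1$, or $H=\langle\gamma\rangle$ with $\gamma$ in Table \ref{Table}.
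\item Any two $H$-stable configurations are linked.
\end{enumerate}
\end{Thm}

\subsection{A numerical criterion}
Until Section \ref{Section:fold}, $\Delta$ is simply-laced. Let $\chi$ be the Euler form of $\Db(kQ)$. Since
\begin{equation}\label{eq:window}
\Hom(x[j],y)\ne0\ \Longrightarrow\ jh\le p(y)-p(x)\le jh+h-2,
\end{equation}
we have $\chi(x,y)=0$ if and only if $\RHom(x,y)=0$. Call two distinct $\Phi$-orbits \emph{orthogonal} if $\chi(x,y)=0$ whenever $x$ lies in the first, $y$ lies in the second, and $0\le p(y)-p(x)\le N$. This relation is symmetric, because $\chi(x,y)=\pm\chi(y,\Phi x)$.

\begin{Lem}\label{Lem:numerical}
The configurations of $\Z\Delta$ are the unions of $n$ pairwise orthogonal $\Phi$-orbits. The classes of the elements of a configuration generate $K_0(kQ)$.
\end{Lem}

\begin{proof}
Let $C$ be a union of pairwise orthogonal orbits. Its elements in any $N$ consecutive positions form an exceptional sequence $W$, with one term from each orbit. By \cite{CB} we have $\#W\le n$, with equality if and only if $W$ generates $\Db(kQ)$. In that case $W$ is an SMC by \eqref{eq:window}.

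Suppose that $\#W=n$. Conditions (1) and (2) of Definition \ref{Def:conf} follow from \eqref{eq:window}. Given a vertex $z$, take $W=\{x\in C\mid 2-h\le p(z)-p(x)\le dh-1\}$. Truncating $z$ for the $t$-structure of $W$ gives non-zero maps $x[j]\to z$ and $z\to x'[j']$ with $x,x'\in W$ and $j'\le j$. Comparing positions gives $j'\ge0$ and $j<d$. This proves (3).

Conversely, let $C$ be a configuration, and take $x,y$ in distinct orbits with $t=p(y)-p(x)\in[0,N]$. If $t<dh$, then $\chi(x,y)=0$ by \eqref{eq:window}. Otherwise $N-t\le h-2$, and $\chi(y,\Phi x)=0$. So the orbits are orthogonal. Take $W$ in the positions $[0,N-1]$. If $\#W<n$, there is a vertex $z$ with $\RHom(W,z)=0$. After shifting, $p(z)$ is one of the $h$ integers in $[dh-2,N-1]$. Any $x\in C$ with $\Hom(x[j],z)\ne0$ and $0\le j<d$ then belongs to $W$. This contradicts Definition \ref{Def:conf}(3).
\end{proof}

If $C$ is $H$-stable, the multiset of its positions is invariant under translation by $N/m$. Hence $m\mid n$. In the same way, $m$ divides the number of $\Phi$-orbits in any $H$-stable subset of $C$.

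For $x\neq y$ at distance $0$ or $h-1$ we have $\chi(x,y)=0$. So Lemma \ref{Lem:numerical} shows that
\[C_0=\{x\mid p(x)\equiv0\text{ or }h-1\pmod N\}\]
is a configuration. It is $H$-stable if $m=1$, and it meets every row if $h$ is even. This proves Theorem \ref{Thm:comb} for $m=1$, except for (2) in type $A_n$ with $n$ even.

\subsection{Type $A_n$}
Let $n\ge2$. We use the polygon model of Coelho Sim\~oes; see \cite[Theorem 6.5]{CS} and \cite[Section 8.1]{J1}. The $\Phi$-orbits are the diagonals $(i,i+d+j(d+1))$, $0\le j<n$, of an $N$-gon. Configurations are the maximal sets of pairwise disjoint such diagonals, and each has $n$ elements. The group $\Aut(\Z A_n)/\langle\Phi\rangle$ is generated by $[1]$ and acts as the rotation group of order $N$.

Call a diagonal \emph{short} if $j=0$. In a configuration, a diagonal cutting off the fewest vertices is short, since otherwise a short one could be added behind it. All short diagonals are shifts of one another. This proves (2).

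Let $m\ge2$ and let $C$ be $H$-stable. Then $m$ divides $n$ and $N=(d+1)n+d-1$, so $m\mid d-1$. If $\ell$ is not injective on $H$, then $n$ is odd and $H/\langle\Phi\rangle$ has order $2m$. The half-turn then fixes one of the $n$ diagonals. This is a diameter, and it crosses its image under rotation by $\pi/m$, a contradiction. So $H/\langle\Phi\rangle$ is the subgroup of order $m$, that is, $H=\langle\gamma\rangle$.

Conversely, suppose that $m$ divides $n$ and $d-1$. Then $n/m$ disjoint short diagonals fit into $N/m$ consecutive vertices. Their rotations form a $\gamma$-stable configuration.

\subsection{Type $D_n$}\label{Section:D}
Here $h=2n-2$ and $N/2=(d+1)(n-1)-1$. Assume $m\ge2$, and let $C$ be $H$-stable.

We first show that $H\subset\langle\tau,\phi\rangle$. Only $n=4$ needs an argument. If the inclusion fails for each choice of $\phi$, then $H$ contains some $\tau^a\rho$ with $\rho$ a diagram automorphism of order $3$. As $\Phi=\tau^{-(3d+2)}$, we get $\rho\in H$. The $\Phi$-orbits of $C$ outside the central row then come in triples, and there is at least one since $C$ generates $K_0(kQ)$. So exactly one orbit lies in the central row, which forces $m=1$.

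We now change coordinates. The \emph{low} vertices are the pairs of integers $(a,b)$ with $1\le b-a\le n-2$, at position $a+b$. The \emph{high} vertices are the $(a,\sigma)$ with $\sigma\in\{+,-\}$, at position $2a+n-1$. Arrows between low vertices increase one coordinate by one, and the other arrows are $(a,a+n-2)\to(a,\pm)\to(a+1,a+n-1)$. The automorphisms $\tau$, $[1]$, $\phi$ add $-1$, $n-1$, $0$ to the integer coordinates, and all three reverse $\sigma$.

The classes of $(a,b)$ and $(a,\sigma)$ are the roots $e_a-e_b$ and $e_a+\sigma f$, where $e_{a+n-1}=-e_a$. With $s(t)=(-1)^{\lfloor t/(n-1)\rfloor}$ we have
\[\chi(e_a,e_b)=\tfrac12s(b-a),\qquad\chi(f,f)=\tfrac12,\qquad\chi(e_a,f)=\chi(f,e_a)=0.\]
Indeed, these classes are additive on meshes, and the formulas give $\chi(x,y)=\delta_{xy}$ when $p(x)-p(y)\in\{0,1\}$. These properties characterize $\chi$.

\emph{Necessity.} Since $C$ generates $K_0(kQ)$, it contains high vertices. List them as $x_i=(a_i,\sigma_i)$, $i\in\Z$, with $a_i\le a_{i+1}$ and $x_{i+r}=\Phi x_i$. Then $m\mid r$, so $r\ge2$. Write $a_{i+1}-a_i=v_i(n-1)-u_i$ with $1\le u_i\le n-1$. Orthogonality says that
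\[\sigma_i\sigma_{i+j}=-s(a_{i+j}-a_i)\qquad(0<j<r).\]
For $j=1$ this gives $\sigma_i\sigma_{i+1}=(-1)^{v_i}$. For general $j$ it then says that
\[\lceil(u_i+\dots+u_{i+j-1})/(n-1)\rceil\]
is odd. This number starts at $1$ and grows in steps of at most $1$, so it equals $1$ for all $0<j<r$. Thus $2\le u_1+\dots+u_r\le2n-2$. Since $a_{r+1}-a_1=N/2$, we conclude that
\[u_1+\dots+u_r=n,\qquad v_1+\dots+v_r=d+2.\]
If $a_i=a_{i+1}$ for some $i$, then $u_i=n-1$ and $r=2$. All high vertices of $C$ then have the same position modulo $N$, contradicting $m\ge2$. Hence the $a_i$ are distinct, $\phi\notin H$, and $H$ is generated by an element sending each $x_i$ to $x_{i+r/m}$. The sequences $(u_i)$ and $(v_i)$ therefore have period $r/m$. So $m$ divides $n$ and $d+2$, and $x_{i+r/m}=\gamma x_i$. As $\langle\tau,\phi\rangle$ acts freely on high vertices, $H=\langle\gamma\rangle$.

\emph{Existence.} Put $u=n/m$ and $t=v(n-1)-u=N/2m$. Then $\gamma$ adds $t$ to the integer coordinates and multiplies $\sigma$ by $(-1)^v$. Let $C_\gamma$ be the union of the $\gamma$-orbits of
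\[x=(0,+)\quad\text{and}\quad y_j=(-j,1-j)\quad(0<j<u).\]
As $t\ge u-1$, it has $n$ orbits under $\Phi$. We check that they are orthogonal. Congruences are modulo $n-1$.
\begin{itemize}
\item For $0<i<m$ we have $s(it)=(-1)^{iv-1}$, so $\chi(x,\gamma^ix)=0$.
\item We have $\chi(y_j,\gamma^ix)=0$ unless $iu\equiv j$. The distance $2it+n-2+2j$ lies in $[0,N]$ only if $0\le i<m$, or $i=-1$ and $m\ge3$; note that $v\ge2$ if $m=2$. For these $i$ the residue of $iu$ is $0$ or at least $u$.
\item We have $\chi(y_j,\gamma^iy_{j'})=0$ unless $iu+j'-j\equiv0$ or $1$. For distinct $\Phi$-orbits at distance in $[0,N]$, this number lies in $[2-u,-1]$, $[2,n-2]$ or $[n+1,n+u-2]$, according as $i=0$, $0<i<m$ or $i=m$.
\end{itemize}
So $C_\gamma$ is a configuration.

\emph{Linking.} Every configuration contains a high vertex, so it shares a row with $C_\gamma$ or $\phi C_\gamma$. Both are $H$-stable. If $u\ge2$, both contain $y_1$. If $u=1$, then $\phi C_\gamma=\phi\gamma C_\gamma=\tau C_\gamma[v]$ is a shift of $C_\gamma$.

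\subsection{Type $E_n$}
Here $\ell$ takes even values, so $m$ divides $\gcd(n,N/2)$ if an $H$-stable configuration exists. The number $N/2$ is $6d+5$, $9d+8$, $15d+14$ for $n=6,7,8$. Hence $m=1$ for $E_6$. For $E_7$ and $E_8$ we have $\Aut(\Z\Delta)=\langle\tau\rangle$, so $H$ is determined by $m$.

Number the longest path of $\Delta$ as $1,\dots,n-1$, with the vertex $n$ attached to $n-3$. Put $f_{ij}(t)=\chi((p,i),(p+t,j))$. These numbers form symmetric matrices, given by
\begin{equation}\label{eq:cheb}
f(-1)=0,\qquad f(0)=1,\qquad f(t+1)=\mathsf Af(t)-f(t-1),
\end{equation}
where $\mathsf A$ is the adjacency matrix. They satisfy $f(t+h)=-f(t)$.

For $E_7$ we must consider $m=7$, which requires $7\mid d+4$. Then $N/7\equiv10\pmod{18}$, and its first six multiples are $2,4,6,10,12,14$ modulo $18$. By \eqref{eq:cheb}, $f_{11}(t)\ne0$ only for $t\equiv0,8,16$, while for $i\ne1$ one of $f_{ii}(2)$, $f_{ii}(4)$, $f_{ii}(6)$ is non-zero. So the $H$-stable configurations are exactly the $H$-orbits in row $1$.

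For $E_8$ we must consider $m=2,4,8$, which requires $m\mid d+2$. Then $N/m$ is congruent to $14$, $22$, $26$ modulo $30$, respectively. The diagonal of $f(14)$ is $(0,0,2,4,6,2,0,2)$, so only the rows $1,2,7$ can meet an $H$-stable configuration. For these rows, \eqref{eq:cheb} gives the following residues $t$ modulo $30$ with $f_{ij}(t)\neq0$.
\[
\begin{array}{c|l@{\qquad}c|l}
f_{11}&0,10,18,28&f_{22}&0,2,8,10,12,16,18,20,26,28\\
f_{12}&1,9,11,17,19,27&f_{27}&5,7,11,13,15,17,21,23\\
f_{17}&6,12,16,22&f_{77}&0,6,10,12,16,18,22,28
\end{array}
\]
We apply Lemma \ref{Lem:numerical}, with row $1$ in even positions.
\begin{itemize}
\item Let $m=2$. The $H$-orbits of $(1,2)$, $(16,1)$, $(20,7)$, $(24,1)$ form a configuration, since $f_{ij}(t)=f_{ij}(t+14)=0$ for each of the six distances $t$ between these vertices. It meets all three possible rows.
\item Let $m=4$. Row $7$ is excluded by $f_{77}(22)\ne0$. The $H$-orbits of $(0,1)$ and $(7,2)$ form a configuration, since $f_{11}$ and $f_{22}$ vanish at $22,14,6$, and $f_{12}$ vanishes at $7,29,21,13$. It meets both possible rows.
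\item Let $m=8$. Row $7$ is excluded as before. Rows $1$ and $2$ are excluded because $3N/8\equiv18$. So there is no $H$-stable configuration.
\end{itemize}
This proves both assertions in type $E$.

\subsection{Non-simply-laced types}\label{Section:fold}
Now $\Aut(\Z\Delta)=\langle\tau\rangle$. Write $\Z\Delta=\Z\widetilde\Delta/\Sigma$, where $\widetilde\Delta$ is simply-laced with the same even Coxeter number, and $\Sigma\ne1$ is a group of diagram automorphisms. Knitting commutes with summation over $\Sigma$-orbits. So $h_x(y)\ne0$ if and only if $h_{\tilde x}(\tilde y)\ne0$ for some lifts $\tilde x,\tilde y$. Hence the $H$-stable configurations of $\Z\Delta$ are the images of the $(H\times\Sigma)$-stable configurations of $\Z\widetilde\Delta$. Since $H\times\Sigma$ is not cyclic, these exist only for $m=1$. In that case the image of $C_0$ meets every row. This completes the proof of Theorem \ref{Thm:comb}.\qed

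\section{Lifting CY configurations}\label{Section:lift}

\subsection{Reduction}
Let $A$ be $d$-self-injective and let $\OO$ be a $\nu'$-stable set of simple modules. Let $P$ be the sum of the indecomposable projectives whose top is not in $\OO$. Put $B=\REnd_A(P)$ and $\Psi=\RHom_A(P,-)$. Since $\nu'P\cong P$, we have $DB\cong\RHom_A(P,\nu P)\cong B[1-d]$, so $B$ is $d$-self-injective. Moreover $\Psi$ commutes with $\nu$, because
\[\Psi X\Lot_BDB\cong\RHom_A(P,X)\Lot_B\RHom_A(\nu^{-1}P,P)\cong\RHom_A(\nu^{-1}P,X).\]
Consider the subcategory
\[\ZZ=\{X\in\Db(A)\mid\Hom(\OO[i],X)=0=\Hom(X,\OO[-i])\text{ for all }i\ge0\}.\]
It is $\nu'$-stable. The next lemma is a version of the reductions in \cite{J2,CSP}. We prove it without a Calabi-Yau hypothesis.

\begin{Lem}\label{Lem:red}
\begin{enumerate}[\rm(1)]
\item For $X,Y\in\ZZ$, the cocone of $\RHom_A(X,Y)\to\RHom_B(\Psi X,\Psi Y)$ lies in degrees $\ge2$.
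\item $\Psi$ induces equivalences $\ZZ\simeq\Db(A)/\thick\OO\simeq\Db(B)$.
\item For $X,Y\in\ZZ$ and $0\le i<d$ there are isomorphisms
\[\Hom_{\Dsg(A)}(X[i],Y)\cong\Hom_{\Dsg(B)}(\Psi X[i],\Psi Y),\]
which respect composition when $i=0$. Also $\Hom_{\Dsg(A)}(\OO[i],Y)=0$.
\item If a configuration $C$ of $\Dsg(A)$ contains $\OO$, then each element of $C\setminus\OO$ is the image of an object of $\ZZ$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $\Psi_*=\RHom_B(\Psi A,-)$ be the fully faithful right adjoint of $\Psi$. The cocone $K_Y$ of $Y\to\Psi_*\Psi Y$ is bounded below, and its cohomologies lie in $\Filt\OO$. We have $\RHom(\OO,K_Y)=\RHom(\OO,Y)$, so $K_Y$ lies in degrees $\ge1$. The cocone in question is $\RHom(X,K_Y)$, and the claim follows from $X\in\ZZ$.

(2) Let $X\in\Db(A)$, and suppose that $i\ge0$ is maximal with $\Hom(\OO[i],X)\ne0$. The category $\Filt\OO$ is the module category of a factor algebra of $\h^0(A)$. On it the functor $\Hom(-[i],X)$ is left exact, hence represented by a map $M[i]\to X$. For $S\in\OO$ the map $\Hom(S,M[1])\to\Hom(S[i],X[1])$ is injective. Indeed, if an extension $M\to M'\to S$ is in its kernel, then $M[i]\to X$ extends to $M'[i]$, and so $M\to M'$ splits. It follows that the cone $X'$ of $M[i]\to X$ satisfies $\Hom(\OO[j],X')=0$ for $j\ge i$.

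Iterating this achieves the first condition defining $\ZZ$. The dual procedure takes cocones of maps $X\to M[-i]$ with $i\ge0$; it achieves the second condition and preserves the first. So $\ZZ\to\Db(A)/\thick\OO$ is dense. The functor $\Db(A)/\thick\OO\to\Db(B)$ is then full by (1). It kills no non-zero object, so it is also faithful. It is dense, because each $Y$ is the image of a truncation of $\Psi_*Y$. Together with (1), this gives both equivalences.

(3) For $Q\in\{P,A\}$, the morphism complex from $X$ to $Y$ in $\Db(A)/\thick Q$ is the cone of the composition map
\[W_Q(X,Y):=\RHom_A(Q,Y)\Lot_{\REnd(Q)}\RHom_A(X,Q)\longrightarrow\RHom_A(X,Y);\]
see \cite{Dr}. We compare $\mathcal U=\Db(A)/\thick P$ with the two singularity categories.

Since $\RHom(\OO,P)=0$, we have $K_P=0$, and hence $\RHom_A(X,P)=\RHom_B(\Psi X,B)$. So the functor $\mathcal U\to\Dsg(B)$ does not change the term $W_P(X,Y)$. By (1) it is bijective on morphisms $X\to Y$ of degree $\le0$.

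The dual of $W_P(X,Y)\to W_A(X,Y)$ is $\RHom_A(Y,\nu X)\to\RHom_B(\Psi Y,\Psi\nu X)$. Since $\nu X=\nu'X[1-d]$, its cocone lies in degrees $\ge d+1$ by (1). Thus $\mathcal U\to\Dsg(A)$ is bijective on morphisms $X\to Y$ of degree $\ge-d$. This gives the isomorphisms.

Finally, let $S\in\OO$. Then $\Hom_{\Dsg(A)}(S[i],Y)$ sits in an exact sequence between $\Hom(S[i],Y)=0$ and $\h^{1-i}W_A(S,Y)=D\Hom(Y,\nu'S[i-d])=0$.

(4) Represent the element by an indecomposable non-projective $X\in\CM A$, and let $S\in\OO$. For degree reasons we need only consider maps $X\to S$, and maps $S[i]\to X$ with $0\le i<d$. All of them factor through $\add A$. A non-zero map $X\to S$ would lift to a map to the projective cover of $S$ which is surjective on $\h^0$. A non-zero map $S[i]\to X$ would have $i=d-1$, and would extend to a map from the injective hull of $S[d-1]$ which is injective on $\h^{1-d}$. Both contradict Proposition \ref{Prop:Jin}(4).
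\end{proof}

\begin{Thm}\label{Thm:lift}
Let $A$ be a representation-finite $d$-self-injective dg algebra. Every configuration of $\Dsg(A)$ is the bijective image of a $\nu'$-stable SMC of $\Db(A)$.
\end{Thm}

\begin{proof}
We use induction on the number of simples, and may assume that $A$ is connected. Call a configuration \emph{liftable} if the assertion holds for it. The simples are liftable, and so is any shift of a liftable configuration. Apply Theorem \ref{Thm:comb}(2) to $H=\langle G,\Phi\rangle$, where $\Z\Delta/G$ is the AR quiver of $\Dsg(A)$. It remains to show that a configuration $C$ is liftable if it meets a liftable one $C'$.

By Proposition \ref{Prop:SY} we may assume that $C'$ is the set of simples; this does not change their number. Then $\OO=C\cap C'$ is non-empty and $\nu'$-stable, since $C$ and $C'$ are $\Phi$-stable. If $\OO=C'$, then $C=C'$. Otherwise form $B$ as above; it has fewer simples than $A$. By Lemma \ref{Lem:red}(2)(3), $\Dsg(B)$ is equivalent to a full subcategory of $\Dsg(A)$, so $B$ is representation-finite.

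By Lemma \ref{Lem:red}(4), regard $C\setminus\OO$ as a subset of $\ZZ$. Its image under $\Psi$ is a configuration of $\Dsg(B)$ by Lemma \ref{Lem:red}(2)(3); the last assertion of (3) ensures condition (3) of Definition \ref{Def:conf}. By induction it lifts to a $\nu'$-stable SMC of $\Db(B)$, which we write as $\Psi\mathcal X$ with $\mathcal X\subset\ZZ$. By Lemma \ref{Lem:red}(1)(2) and the definition of $\ZZ$, the set $\OO\cup\mathcal X$ is a $\nu'$-stable SMC of $\Db(A)$. Its image in $\Dsg(A)$ is $C$, by Lemma \ref{Lem:red}(3) with $i=0$.
\end{proof}

\subsection{AR quivers and stable equivalences}\label{Section:classif}

\begin{proof}[Proof of Theorem \ref{Thm:A}]
By Lemma \ref{Lem:AR}, each AR quiver has the stated form. The diagram $\Delta$ occurs over $k$, since the bimodules of irreducible maps along a slice form a $k$-species of type $\Delta$. The converse follows from Propositions \ref{Prop:finite}(3) and \ref{Prop:real} and Lemma \ref{Lem:AR}. Part (2) is Theorem \ref{Thm:comb}(1) for $H=\langle g,\Phi\rangle$.
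\end{proof}

\begin{Thm}\label{Thm:stable}
Two representation-finite $d$-self-injective dg algebras $A$ and $B$ are derived equivalent if and only if $\Dsg(A)$ and $\Dsg(B)$ are triangle equivalent.
\end{Thm}

\begin{proof}
A derived equivalence preserves $\per$ and $\Db$, which gives one implication. Conversely, Proposition \ref{Prop:Muro}(1) gives a quasi-equivalence between the dg singularity categories. It sends the simple $B$-modules to a configuration $C$ of $\Dsg(A)$. By Theorem \ref{Thm:lift} and Proposition \ref{Prop:SY}, $C$ is also given by the simples of a $d$-self-injective dg algebra $A'$ derived equivalent to $A$. By the uniqueness in Proposition \ref{Prop:real}, the basic forms of $A'$ and $B$ are quasi-isomorphic.
\end{proof}

\begin{Rem}
Theorem \ref{Thm:stable} fails over every imperfect field $k$. Let $K=k(a^{1/p})\ne k$ with $p=\ch k$, so that $\HH^{d+1}(K,K)\ne0$. A non-zero class defines a non-formal $A_\infty$-structure on the trivial extension $B=K\oplus K[d-1]$; let $A$ be a dg model. For both algebras, the triangle with terms $K[d-1]$, the free module and $K$ gives a $K$-linear isomorphism $K\cong K[d]$ in the singularity category. So both singularity categories are the semisimple category of $\Z/d$-graded finite-dimensional $K$-spaces. But $A$ and $B$ are local, so their basic silting objects are shifts of the free module, and they are not derived equivalent.
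\end{Rem}

\section{Derived equivalence classes}\label{Section:std}

In this section $k$ is algebraically closed. For an arrow $\alpha\colon y\to x$, let $\bar\alpha\colon\tau x\to y$ be its partner in the mesh. The \emph{mesh category} $k(\Z\Delta/G)$ is defined by the relations $r_x=\sum_{\alpha\colon y\to x}\alpha\bar\alpha$, and is graded by path length. We have $\ind\Db(kQ)\simeq k(\Z\Delta)$ \cite{Hap}. Since $\Delta$ is a tree, an autoequivalence of $k(\Z\Delta)$ is determined up to isomorphism by its action on vertices; see \cite{MY}. In particular, the quiver automorphism $\SSS$ is a Serre functor. We denote its trace forms by $t_x\colon\Hom(x,\SSS x)\to k$. They satisfy
\begin{equation}\label{eq:trace}
t_y(f\circ\alpha)=t_x(\SSS\alpha\circ f)\qquad(\alpha\colon y\to x,\ f\colon x\to\SSS y).
\end{equation}
A finite triangulated category $\T$ is \emph{standard} if $\ind\T$ is the mesh category of its AR quiver.

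\begin{Prop}\label{Prop:std}
Suppose that $\Gamma=\Z\Delta/\langle g\rangle$ contains a configuration. Outside the case \eqref{eq:exc}, every finite triangulated category with AR quiver $\Gamma$ is standard. In the case \eqref{eq:exc} there is exactly one non-standard one up to $k$-linear equivalence, and it can be chosen algebraic.
\end{Prop}

The proof uses deformed mesh relations, as in \cite{BES,Am}. The reduction to the branch vertex is familiar from preprojective algebras \cite{Sch}.

\begin{proof}
We may assume $\Delta\ne A_1$. Put $\ell=\ell(g)$ and $\M=k(\Gamma)$, and let $\T$ have AR quiver $\Gamma$.

\emph{Step 1: presentations.} Choose an irreducible map for each arrow. The AR triangles give relations $\sum c_\alpha\alpha\bar\alpha\in\rad^3$ with $c_\alpha\ne0$. Working outwards from the centre of the tree $\Delta$, rescale the arrows $y\to x$ with $y$ farther from the centre than $x$. This makes the coefficients in each mesh equal. By Proposition \ref{Prop:finite}(2) and a dimension count, $\ind\T$ is then the quotient $R_\rho$ of the path category by all paths of length $h-1$ and by relations $r_x+\rho_x$. Here $\rho_x$ is a combination of paths $\tau x\to x$ of lengths $2+j\ell\le h-2$ with $j\ge1$.

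So $\T$ is standard if $\ell>h-4$. We go through Theorem \ref{Thm:A}(2). We have $N>h$, and $\ell(\gamma)>h$ in type $A$. In types $D$ and $E$ we have $\ell(\gamma)\ge h$ if $v\ge2$, and $\ell(\gamma)>h/2$ if $v=1$. What remains is $g=\gamma$ with $v=1$, in the three cases
\[(D_{(d+2)u},\ \ell=h-2u,\ u\ge2),\qquad(E_7,\ \ell=10),\qquad(E_8,\ \ell=22).\]

Put $L=\ell+2$. Since $2+2\ell>h-2$, we can view $\rho$ as an element of $\bigoplus_x\M_L(\tau x,x)$. Substitutions $\alpha\mapsto\alpha+\delta$ with $\delta\in\M_{L-1}$ change $\rho$ by arbitrary sums of the elements
\[\delta\circ\beta+\tau^{-1}\beta\circ\delta\qquad(\beta\colon\tau x\to y\text{ an arrow},\ \delta\in\M_{L-1}(y,x)).\]
Let $V$ be the quotient by these elements. Thus paths in $V$ may be rotated cyclically, with a sign $-1$ for each arrow. Rescaling all arrows at once shows that $R_\rho$ depends only on $[\rho]\in V$ up to a non-zero scalar.

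If $R_\rho\cong\M$, then $[\rho]=0$. Indeed, an isomorphism induces a graded automorphism of $\M$. After composing with its inverse, the isomorphism is a substitution as above, up to longer paths.

\emph{Step 2: generators of $V$.} Let $X,Y,Z$ be the paths of length two from a vertex of the branch row into the three arms and back, ordered by increasing length of the arm. We use the same letters at all positions, so that $X+Y+Z=0$.

A path which stays in the union of one arm and the branch row is zero in $V$. Indeed, after rotation it contains a step towards the branch row followed by a step away. A mesh relation either kills the path or, up to sign, interchanges these two moves, and this cannot go on forever. Any other path can be rotated to start in the branch row. Each of its excursions into an arm is, up to sign, a power of $X$, $Y$ or $Z$. So $V$ is spanned by words of length $L/2$ in $X$ and $Y$, and $Z^{L/2}=0$ in $V$.

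We lift paths to $\Z\Delta$, where they run from a vertex $b$ to $\theta b$, with $\theta=\gamma\tau^{-1}$.

\emph{Step 3: types $E_7$ and $E_8$.} In both cases $h-2-L=4$. By Serre duality, a linear form on $V$ is given on paths $f\colon b\to\theta b$, for $b$ in the branch row, by $f\mapsto t_b(z_bf)$ with $z_b$ a combination of $Y^2$, $XY$, $YX$. Invariance under rotation and \eqref{eq:trace} give
\[Xz_b=z_{\tau^{-1}b}X,\qquad Yz_b=z_{\tau^{-1}b}Y.\]
We have $X^2=Y^3=0$. The words $XYX$, $XY^2$, $YXY$, $Y^2X$ are independent, since they span $\Hom(b,\tau^{-3}b)$, which has dimension $4$ by \eqref{eq:cheb}. The first equation now kills the coefficient of $Y^2$. The second kills that of $YX$ in $z_b$ and that of $XY$ in $z_{\tau^{-1}b}$. So all $z_b$ vanish, and $V=0$.

\emph{Step 4: type $D_n$.} In the coordinates of Section \ref{Section:D}, the automorphism $\gamma$ reverses signs and $\theta$ preserves them. As $X^2=Y^2=0$, the space $V$ is spanned by the paths $w(a,\sigma)$ through the high vertices $(a,\sigma),(a+1,\sigma),\dots$. Rotation gives $w(a,\sigma)=w(a+1,\sigma)$, and $\gamma$ identifies the two signs. So all these paths equal one element $w$, and $Z^{L/2}=0$ reads $2w=0$. Thus $V=0$ if $\ch k\ne2$.

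Let $\ch k=2$. Send a path to $1$ if it visits high vertices and they all have the same sign, and to $0$ otherwise. This is invariant under rotation and under $\gamma$. We check that it kills the mesh relations.
\begin{itemize}
\item A mesh in a high row contains both signs.
\item The two terms of a mesh inside the long arm visit the same high vertices.
\item A path containing the mesh at the end of the long arm cannot reach a high vertex, because $L\le2n-4$.
\item The three terms of a mesh in the branch row take the values $0,1,1$ in some order, or they all take the value $0$.
\end{itemize}
So $w\ne0$ and $\dim V=1$.

\emph{Step 5: existence.} Take $\rho$ with $[\rho]\ne0$. Let $P_j(x)$ be the projective at $x$ over the path category modulo the $r_y+\rho_y$ and all paths of length $j$. There is an exact sequence
\[P_{j-2}(\tau x)\to\bigoplus_{y\to x}P_{j-1}(y)\to P_j(x)\to S_x\to0,\]
with $S_x$ simple. For $\rho=0$ and $j\le h$ the first map is injective. The dimension of $P_j(x)$ is always at most its value for $\rho=0$, and by induction the sequence gives equality for $j\le h$. Hence $\M$ is the associated graded category of $R_\rho$. In particular the indecomposable projective $R_\rho$-modules have simple, pairwise distinct socles, so $R_\rho$ is self-injective.

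For $j>h$ the sequence starts the minimal projective resolution of $S_x$ over $R_\rho$. Its left kernel is one-dimensional, as it is for $\M$. By Proposition \ref{Prop:Muro}(2), $\proj R_\rho$ is an algebraic triangulated category. The resolution shows that its AR quiver is $\Gamma$.
\end{proof}

\begin{Thm}\label{Thm:classes}
Suppose that $\Z\Delta/\langle g\rangle$ contains a configuration. The representation-finite $d$-self-injective dg algebras with this stable AR quiver form two derived equivalence classes in the case \eqref{eq:exc}, and one class otherwise.
\end{Thm}

\begin{proof}
By Proposition \ref{Prop:real} and Theorem \ref{Thm:stable}, the classes correspond to the algebraic triangulated categories with this AR quiver. If $\Delta=A_1$, the category is semisimple and $[1]$ permutes the indecomposables cyclically, so it is unique. Otherwise apply Propositions \ref{Prop:Muro}(1) and \ref{Prop:std}.
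\end{proof}

\section{AR quivers of symmetric dg algebras}\label{Section:sym}

We now prove Theorem \ref{Thm:B}. If $\Phi\in G$, the functor $\SSS[d]$ fixes all objects, but it need not be isomorphic to the identity. We first compute the obstruction. We then show that its vanishing suffices at the dg level.

\subsection{A sign}
In this subsection $k$ is algebraically closed and $\Delta\ne A_1$. Related sign computations for mesh algebras appear in \cite{Du,AS}.

\begin{Lem}\label{Lem:minus}
Let $\T$ be a Krull-Schmidt triangulated category with $\ind\T=k(\Z\Delta/G)$, where $G$ is trivial or $G=\langle g\rangle$ with $\ell(g)\ge2$. Complete the meshes to AR triangles
\[\tau x\xrightarrow{u_x}M_x\xrightarrow{v_x}x\xrightarrow{w_x}\tau x[1].\]
Normalize the Serre functor by $\SSS x=\tau x[1]$ and $t_x(w_x)=1$. Then $\SSS\alpha\equiv-(\tau\alpha)[1]$ modulo $\rad^2$ for each arrow $\alpha\colon y\to x$.
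\end{Lem}

\begin{proof}
Let $\iota\colon\tau x\to M_y$ be the inclusion and $\pi\colon M_x\to y$ the projection, so that $v_y\iota=\bar\alpha=\pi u_x$. Complete $(\iota,\pi)$ to a morphism from the triangle $(u_x,v_x,w_x)$ to the triangle $(v_y,w_y,-u_y[1])$. Its third component $f\colon x\to\SSS y$ satisfies $fv_x=w_y\pi$ and $(\tau\alpha)[1]\circ f=-w_x$. The first equation gives $f\alpha=w_y$ and $f\circ\rad^2(y,x)=0$. Write $\SSS\alpha=a(\tau\alpha)[1]+\SSS\beta$ with $a\in k$ and $\beta\in\rad^2(y,x)$. Then
\[1=t_y(f\alpha)=t_x(\SSS\alpha\circ f)=-a+t_y(f\beta)=-a.\qedhere\]
\end{proof}

The trace forms \eqref{eq:trace} of $k(\Z\Delta)$ are unique up to a common scalar. So there is a character $c$ of $\Aut(\Z\Delta)$ with $t_{gx}(gf)=c(g)t_x(f)$. Define another character by
\[\varepsilon(g)=(-1)^{d\ell(g)}c(g)^{d+1}\in k^\times.\]

\begin{Lem}\label{Lem:sign}
For $\gamma$ in Table \ref{Table} we have $\varepsilon(\gamma)=(-1)^{(m-1)v}$.
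\end{Lem}

\begin{proof}
In this proof, write $\Sigma$ for the quiver automorphism $[1]$. Up to isomorphism, the suspension functor of $\Db(kQ)$ is given on arrows by $\alpha\mapsto-\Sigma\alpha$, and we take it to be so. By Lemma \ref{Lem:minus}, the forms with $t_x(w_x)=1$ then satisfy \eqref{eq:trace}. Rotating an AR triangle three times gives the triangle $(\Sigma u_x,\Sigma v_x,(-1)^{h-1}\Sigma w_x)$, since $w_x$ has length $h-2$. Its third map is determined by the first two, because $\End(\Sigma x)=k$. Hence $c(\Sigma)=(-1)^{h-1}$. Taking $f$ to be an identity in \eqref{eq:trace} gives $c(\SSS)=1$, and so $c(\tau)=(-1)^{h-1}$.

In type $D_n$, let $x$ be at the end of the long arm. There are exactly two non-zero paths $x\to\SSS x$, one through each high row. They sum to zero and $\phi$ exchanges them, so $c(\phi)=-1$.

In types $D$ and $E$ we therefore have $c(\gamma)=(-1)^v$. There $\ell(\gamma)$ is even and $d\equiv mv\pmod2$, which gives the claim. In type $A$ we have $c(\gamma)=(-1)^{n(n/m+v)}$ and $\ell(\gamma)\equiv v(n+1)\pmod2$. If $d$ is even, then $m$ and $v$ are odd, and $\varepsilon(\gamma)=(-1)^{n(n+1)}=1$. If $d$ is odd, then $\varepsilon(\gamma)=(-1)^{v(n+1)}$, and $v$ odd forces $m$ and $n$ to be even.
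\end{proof}

Let $G=\langle g\rangle$, and fix a walk from some $x$ to $gx$ in $\Z\Delta$. An automorphism $\Theta$ of $k(\Z\Delta/G)$ which fixes all objects acts on each arrow by a scalar, modulo $\rad^2$. Let $\hol\Theta$ be the product of these scalars along the walk, with inverses for arrows traversed backwards. The walk is closed in $\Z\Delta/G$, so $\hol\Theta$ depends only on the isomorphism class of the functor $\Theta$.

\begin{Prop}\label{Prop:hol}
Let $\T$ be standard with AR quiver $\Z\Delta/\langle g\rangle$, where $\ell(g)\ge2$ and $\Phi\in\langle g\rangle$. Then $\hol(\SSS[d])=\varepsilon(g)$.
\end{Prop}

\begin{proof}
Choose $\eta\in k$ with $\eta^{\ell(g)}=c(g)$. The forms $\eta^{-p(x)}t_x$ are $g$-invariant, so they descend to $\T$. They show that the Serre functor of $\T$ is $\alpha\mapsto\eta\,\SSS\alpha$. By Lemma \ref{Lem:minus}, the functor $\SSS[-1]$ is $\alpha\mapsto-\tau\alpha$ modulo $\rad^2$. Hence $\SSS[d]\cong\SSS^{d+1}(\SSS[-1])^{-d}$ multiplies each arrow by $(-1)^d\eta^{d+1}$, modulo $\rad^2$.
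\end{proof}

\subsection{Traces and symmetric algebras}
Now $k$ is again perfect. We transfer a trace from $\Dsg(A)$ to $A$ along a boundary map in Hochschild homology. In characteristic zero this method is used in \cite[Theorem C]{F2}.

\begin{Lem}\label{Lem:HH}
Let $A$ be a basic $d$-self-injective dg algebra with simples $S_i$. Suppose that a linear form on $\HH_d$ of the dg category $\Dsg(A)$ is non-zero on the image of $\Hom_{\Dsg(A)}(S_i,S_i[-d])$ for every $i$. Then $A$ is $d$-symmetric.
\end{Lem}

\begin{proof}
Let $S=\bigoplus_iS_i$ and $S^*=\RHom_A(S,A)$. Let $E$ and $L$ be the dg endomorphism algebras of $S$ in $\Db(A)$ and $\Dsg(A)$. There is a triangle of $E$-bimodules $S\Lot_AS^*\to E\to L$. Since $A\in\thick S$, we have $S^*\Lot_ES\cong A$. We obtain an exact sequence
\[\HH_d(E)\to\HH_d(E,L)\xrightarrow{\partial}\HH_{d-1}(E,S\Lot_AS^*)\cong\HH_{d-1}(A).\]
By Lemma \ref{Lem:positive}(1), $E$ has a model with $E^{<0}=0$ and $E^0$ separable. Its normalized Hochschild complex relative to $E^0$ lies in cohomological degrees $\ge0$. So $\HH_d(E)=0$ and $\partial$ is injective. The given form, pulled back to $\HH_d(E,L)$, can therefore be written as $t\circ\partial$ for a linear form $t$ on $\HH_{d-1}(A)$.

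The complex $S^*$ lies in degree $1-d$. The boundary map of the triangle sends $\Hom_{\Dsg(A)}(S_i,S_i[-d])$ to $S_i\otimes_{\h^0(A)}\Hom(S_i,A[1-d])$. The class of $s\otimes f$ in $\HH_{d-1}(A)$ is that of $\pm f(s)\in\h^{1-d}(A)$. Hence $t$ is non-zero on the $S_i$-isotypic part of the socle of $\h^*(A)$, for each $i$. As $A$ is basic and $d$-self-injective, these parts are simple, and their sum is the whole socle.

Now $t$ corresponds to a morphism $A\to DA[d-1]$ in $\D(A^{\rm e})$, given on cohomology by $a\mapsto t(a\cdot-)$. The kernel of this map is a graded right ideal on which $t$ vanishes, so it is zero. By dimension, the morphism is an isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:B}}

\emph{Necessity.} Let $A$ be $d$-symmetric. Then $\SSS[d]\cong\mathrm{id}$ on $\Dsg(A)$. So $\Phi$ acts trivially on $\Z\Delta/G$, that is, $\Phi\in G$. By Theorem \ref{Thm:comb}(1), $G$ is $\langle\Phi\rangle$ or $\langle\gamma\rangle$. Suppose that $G=\langle\gamma\rangle$ and that the three alternatives in (b) all fail.

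Consider the $d$-symmetric dg algebra $\bar A=A\otimes\bar k$ over an algebraic closure $\bar k$. Since $k$ is perfect, every object of $\Dsg(\bar A)$ is a summand of one coming from $\Dsg(A)$. Moreover, base change commutes with Hom spaces and radicals, and sends AR triangles to sums of AR triangles. As $\Delta$ is simply-laced, the bimodules of irreducible maps in $\Dsg(A)$ are invertible. So the AR quiver of $\Dsg(\bar A)$ is a covering of $\Z\Delta/G$. Its degree is the degree over $k$ of the centre of $\End(X)/\rad$, for $X$ indecomposable, and this is odd by assumption.

Hence some component is $\Z\Delta/\langle\gamma^j\rangle$ with $j$ odd. The corresponding factor of $\Dsg(\bar A)$ is standard by Proposition \ref{Prop:std}, and satisfies $\SSS[d]\cong\mathrm{id}$. Proposition \ref{Prop:hol} and Lemma \ref{Lem:sign} give $1=\varepsilon(\gamma)^j=-1$, a contradiction.

\emph{Sufficiency.} Let $G=\langle\Phi\rangle$, and let $\Lambda$ be a hereditary $k$-algebra of type $\Delta$. The trivial extension $\Lambda\oplus D\Lambda[d-1]$ is $d$-symmetric, with singularity category $\Db(\Lambda)/\nu[d]$ by \cite[Theorem 2]{Ke}. By Theorem \ref{Thm:lift} and Proposition \ref{Prop:SY}, every configuration is given by the simples of a derived equivalent dg algebra, which is again $d$-symmetric.

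Let $G=\langle\gamma\rangle$. Choose a dg enhancement $\mathscr D$ of $\Db(kQ)$ with a strict automorphism $F$ inducing $\gamma$. Starting from a quasi-equivalence $F_0$ of any enhancement $\mathscr D_0$, one can take as objects the pairs $(X,i)$ with $i\in\Z$, as morphism complexes $\varinjlim_q\mathscr D_0(F_0^{q+i}X,F_0^{q+j}Y)$, and $F(X,i)=(X,i+1)$. The dg orbit category $\mathscr B$, with $\mathscr B(X,Y)=\bigoplus_j\mathscr D(X,F^jY)$, enhances $\T=\Db(kQ)/F$ \cite{Ke}. We call $j$ the \emph{weight}.

The standard equivalences $F^m$ and $\nu[d]$ agree on objects, so they are isomorphic, $Q$ being a tree \cite{MY}. Thus the bimodule $\mathscr M=\mathscr D(-,F^m-)$ is isomorphic to $D\mathscr D[d]$, and
\[\HH_d(\mathscr D,\mathscr M)\cong D\HH^0(kQ)=k.\]
The natural maps $t_X\colon\Hom(X,F^mX[-d])\to\HH_d(\mathscr D,\mathscr M)$ are the trace forms of the Serre functor $F^m[-d]$. The automorphism $F$ acts on $\HH_d(\mathscr D,\mathscr M)$ by a scalar $\lambda$, and $t_{FX}(Ff)=\lambda t_X(f)$.

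To compute $\lambda$ we may extend scalars to $\bar k$. Extend the $t_X$ to $\T$, by zero in weights other than $m$. For $a\colon X\to Y$ of weight $j$ and $b\colon Y\to X[-d]$, we get $t_X(b\circ a)=\lambda^jt_Y(a[-d]\circ b)$. So $\SSS[d]$ is isomorphic to the automorphism of $\T$ which multiplies morphisms of weight $j$ by $\lambda^j$. Therefore $\hol(\SSS[d])=\lambda$. As $\T$ is standard, Proposition \ref{Prop:hol} and Lemma \ref{Lem:sign} give $\lambda=(-1)^{(m-1)v}$.

As for any crossed product by $\Z$, the weight $m$ part of the Hochschild complex of $\mathscr B$ is quasi-isomorphic to the cone of $1-F$ on the Hochschild complex of $\mathscr D$ with coefficients in $\mathscr M$; compare \cite{Lo}. Hence the natural map
\begin{equation}\label{eq:coinv}
\HH_d(\mathscr D,\mathscr M)/(1-F)\longrightarrow\HH_d(\mathscr B)
\end{equation}
is injective. If $\lambda=1$ in $k$, we obtain a linear form on $\HH_d(\mathscr B)$ which is non-zero on $\Hom_\T(X,X[-d])$ for each indecomposable $X$. By Lemma \ref{Lem:HH}, the dg algebra attached to $(\T,C)$ in Proposition \ref{Prop:real} is $d$-symmetric. It has the required AR quiver by Lemma \ref{Lem:AR}.

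It remains to treat $\lambda=-1\ne1$, when $k$ has a finite extension of even degree. Then $m$ is even, and there is a finite Galois extension $K$ of $k$ with an involution $\iota$. Let $K_0$ be its fixed field. We work over $K_0$, and replace $(\mathscr D,F)$ by $(\mathscr D\otimes_kK,F\otimes\iota)$. The AR quiver of the orbit category is unchanged, and $(F\otimes\iota)^m=F^m\otimes1$. The left side of \eqref{eq:coinv} becomes $K/(1+\iota)K=K/K_0\ne0$, and each trace form maps onto it. As before we obtain a $d$-symmetric dg $K_0$-algebra with the required AR quiver. It is $d$-symmetric over $k$, since the field trace identifies its $K_0$-dual with its $k$-dual.\qed

\end{document}
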